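\documentclass[12pt,a4paper,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand\eps{\varepsilon}
\newcommand\mi{\mathrm{i}}
\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\D{\mathbb{D}}
\newcommand\X{\mathcal{X}}
\renewcommand\Re{\mathrm{Re}\,}
\renewcommand\Im{\mathrm{Im}\,}

\begin{document}

\title{Real eternal solutions in complex time:\\ the exact width of analyticity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Solutions of an analytic ODE or parabolic PDE which remain in a compact set $K$, for all real times, extend to a strip $|\Im t|<a$ of complex time. We determine how wide that strip can be.

For any attractor of an analytic semigroup, with maximal Lyapunov exponent $\lambda_+>0$, we prove
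\[
a\,\lambda_+\ \leq\ \pi/2\,.
\]
Some real eternal solution therefore blows up within imaginary time $\pi/(2\lambda_+)$. No hyperbolicity, non-resonance, or gradient structure is required. The two-dimensional Navier--Stokes equations are included.

In finite dimensions we prove the converse. For \emph{every} analytic flow on a closed manifold, the supremum of $a$ over all analytically conjugate entire ODEs equals $\pi/(2\Lambda)$, where $\Lambda$ is the largest modulus of a Lyapunov exponent. All closer singularities can be removed by arbitrarily small changes of coordinates. For arbitrary compact invariant sets, the same formula holds with a potential theoretic exponent in place of $\Lambda$. For a single heteroclinic or homoclinic orbit between hyperbolic equilibria, the supremum is half the least imaginary period at its two ends.
\end{abstract}

\tableofcontents

\section{Introduction and main results}\label{Int}

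\subsection{A paradigm and a constant}

Call a solution \emph{eternal} if it exists, and stays bounded, for all real times $t=r$. Fiedler and Stuke \cite{FS} have proposed the paradigm that the extension of such a solution to complex time $t=r+\mi s$ should not be entire, obvious exceptions aside. They confirm this for heteroclinic orbits $\Gamma:W_-\leadsto W_+$ between hyperbolic equilibria, in two cases. Either the unstable spectrum at $W_-$ is real, semisimple and non-resonant, and $W_+$ is stable. Or else $\Gamma$ leaves $W_-$ along a fastest unstable manifold of dimension one. They name these hypotheses as constraints to be overcome. See also \cite{Stuke,Fiedler}.

Behind the paradigm stands a quantitative question:
\begin{center}
\emph{How far from the real time axis is the first singularity?}
\end{center}
This distance enters the exponent of homoclinic splitting under discretization \cite{FiedlerScheurle}, and the decay rate of power spectra \cite{FrischMorf}. Lower estimates follow from local existence theory \cite{FoiasTemam,FJKT}. Upper estimates have to produce a singularity.

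We show that real-time instability alone produces one, at a distance governed by the constant $\pi/2$. In finite dimensions we then determine the optimal distance exactly, up to analytic conjugacy, for every compact invariant set.

\subsection{Semigroup setting}\label{Sgr}

We adopt the setting of \cite{FS}. Consider
\begin{equation}\label{sgr}
\dot w=Aw+f(w)\,,
\end{equation}
where $A$ generates an analytic semigroup on a complex Banach space $X$. Let $Y=X^\alpha$, $0\leq\alpha<1$, be a fractional power space with norm $\|\cdot\|$. Let $f:Y\to X$ be entire, with $f'$ bounded on bounded sets. The equation is real: $X$ is the complexification of a real Banach space, and $A,f$ commute with conjugation. Entire ODEs are the case $X=\C^N$, $A=0$.

We use the standard local theory \cite{Henry}. There is an angle $0<\Theta<\pi/2$ with the following property. For $w$ in any bounded set, the solution $\Phi^t(w)$ exists and is uniformly bounded on a truncated sector $|\arg t|<\Theta$, $0<|t|<\delta$, and is holomorphic in $(t,w)$ there. Along each ray of the sector, solutions depend continuously on initial data, and exist until their norm blows up.

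Let $K\subset Y$ be real, compact, nonempty and invariant: $\Phi^r(K)=K$ for $r\geq0$. Then $K$ consists of eternal solutions. Write $S_b:=\{|\Im t|<b\}$. The \emph{width} of $K$ is
\begin{equation}
a(K):=\sup\{b\ |\ \text{all eternal solutions in $K$ extend holomorphically to }S_b\}\,.
\end{equation}
It is positive, by the local theory. The \emph{maximal Lyapunov exponent}
\begin{equation}\label{lambda}
\lambda_+:=\lim_{r\to\infty}\tfrac1r\log\,\max_{w\in K}\|D\Phi^r(w)\|
\end{equation}
exists by subadditivity. It dominates the real parts of all eigenvalues at equilibria in $K$, and the Lyapunov exponents of all other orbits in $K$.

We call $K$ \emph{stable} if real solutions which start sufficiently close to $K$ remain in any prescribed neighborhood of $K$, for all $r\geq 0$. Local and global attractors are stable.

\subsection{Abstract result}

\begin{thm}\label{thmmain}
Assume $K$ is stable and $\lambda_+>0$. Then
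\begin{equation}\label{main}
a(K)\ \leq\ \frac{\pi}{2\lambda_+}\,.
\end{equation}
For each $0<\vartheta<\Theta$ there is an initial condition in $K$ whose solution blows up along the ray $\arg t=\vartheta$, exactly at height $\Im t=a(K)$.

Suppose, in addition, that $\mi A$ generates a strongly continuous group on $Y$, and that $f:Y\to Y$ is Lipschitz on bounded sets. Then the same holds for $\vartheta=\pi/2$, i.e.\ for the Schr\"odinger equation $w_s=\mi(Aw+f(w))$.
\end{thm}

The instability may be caused by an equilibrium with complex, resonant, or partly neutral spectrum. It may also be caused by periodic or chaotic motion.

The constant is sharp. Consider $w_t=w_{xx}+\mu(w-w^3)$ for $0<x<\frac12$, with Neumann conditions and $0<\mu<4\pi^2$. The global attractor consists of the constants $|w|\leq1$, and $\lambda_+=\mu$. Its heteroclinic orbits $\pm(1+e^{-2\mu t})^{-1/2}$ first become singular at $t=\pm\mi\pi/(2\mu)$.

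\subsection{The converse}\label{Conv}

Much more is true than sharpness in an example. Let $f$ now be an analytic vector field on a finite-dimensional real analytic manifold $M$, with local flow $\Phi^r$ and a compact invariant set $K$. The position of complex singularities depends on the coordinates in which solutions are observed. We therefore admit all analytic coordinates.

A \emph{realization} consists of an entire vector field $F$ on some $\C^N$, real on $\R^N$, and an analytic embedding $\iota$ of a neighborhood of $K$ into $\R^N$, such that $D\iota\,f=F\circ\iota$. Its width is the width $a(\iota K)$ under $\dot w=F(w)$. Define the \emph{intrinsic width}
\begin{equation}
a^*(K):=\sup\{a(\iota K)\ |\ (\iota,F)\text{ is a realization}\}\,.
\end{equation}
Let $\lambda_-$ be the exponent \eqref{lambda} in reversed time, and put $\Lambda:=\max\{\lambda_+,\lambda_-\}\geq0$. We read $\pi/0$ as $\infty$.

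\begin{thm}\label{thmlyap}
Every compact invariant set satisfies $a^*(K)\geq\pi/(2\Lambda)$. Equality
\begin{equation}
a^*(K)=\frac{\pi}{2\Lambda}
\end{equation}
holds if $K$ is stable in both time directions, and also if $K$ is stable with $\lambda_+\geq\lambda_-$\,. In particular, equality holds for every analytic flow on a closed manifold $K=M$.
\end{thm}

Thus a flow on a closed manifold admits arbitrarily wide strips if, and only if, $\Lambda=0$.

\subsection{Arbitrary invariant sets}\label{Arb}

For general $K$, we have to measure growth by a different distance. Embed $M$ analytically in some $\R^n$ \cite{Grauert}. Let $U\subset\C^n$ be a complexification of $M$, invariant under conjugation, to which $f$ extends holomorphically. Fix a relatively compact open neighborhood $\Omega$ of $K$ in $U$. We abbreviate ``plurisubharmonic'' by \emph{psh}. Let $\mathcal P$ be the set of continuous psh functions $u:\Omega\to[0,1]$ which vanish on $K$. The \emph{extremal function}
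\begin{equation}
\omega(x):=\sup_{u\in\mathcal P}u(x)
\end{equation}
vanishes exactly on $K$; see section \ref{Ext}. Its growth rate along the real-time flow is
\begin{equation}\label{gamma}
\gamma:=\liminf_{T\to\infty}\tfrac1T\log^+G(T)\,,\qquad
G(T):=\limsup_{\Omega\setminus K\,\ni\, x\to K}\ \max_\pm\ \frac{\omega(\Phi^{\pm T}x)}{\omega(x)}\,.
\end{equation}

\begin{thm}\label{thmexact}
Every compact invariant set satisfies
\begin{equation}
a^*(K)=\frac{\pi}{2\gamma}\,.
\end{equation}
For each $a<a^*(K)$ there are realizations of width at least $a$ whose first $n$ components converge to the given coordinates $x$, uniformly on a complex neighborhood of $K$.
\end{thm}

For $M=\R^n$, those components form an analytic change of coordinates near $K$. It is as close to the identity as we wish, and it removes all singularities from $S_a$\,.

\subsection{Heteroclinic and homoclinic orbits}\label{Het}

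For the orbits studied in \cite{FS,Fiedler}, the answer is explicit. Let $\Gamma:W_-\leadsto W_+$ be a nonstationary orbit in $M$ between hyperbolic equilibria, possibly with $W_-=W_+$\,. For any bounded range of $s$, the extension $\Gamma(r+\mi s):=\Phi^{\mi s}\Gamma(r)$ exists for large $|r|$. Let $p_\pm$ be the least $p>0$ such that $\Gamma(r+\mi p)=\Gamma(r)$ for all large $\pm r$. If there is no such period, put $p_\pm:=\infty$.

\begin{thm}\label{thmhet}
The closure $K$ of $\Gamma(\R)$ satisfies
\begin{equation}
a^*(K)=\tfrac12\min\{p_-,p_+\}\,.
\end{equation}
\end{thm}

A finite period $p_-$ requires an unstable eigenvalue $\mu$ with $\exp(\mi p_-\mu)=1$. Indeed, $D\Phi^{\mi p_-}(W_-)$ fixes any limiting direction of $\Gamma$. Such an eigenvalue is real. The analogous remark applies at $W_+$\,.

Every Shilnikov saddle-focus loop in dimension three, with real eigenvalue $\mu$, therefore has $a^*=\pi/|\mu|$. Every bifocal loop in dimension four has $a^*=\infty$. In particular, stability cannot be omitted in theorem \ref{thmmain}.

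\subsection{The quadratic ODE}

The equation $\dot w=w^2-1$ has eigenvalues $\pm2$ at its equilibria $\pm1$. For the segment $K=[-1,1]$ we find $p_\pm=\pi$. Hence $a^*=\pi/2$ and $\gamma=1$. The poles of $\Gamma(t)=-\tanh t$ are already in optimal position.

Now add the orbit through $w=\infty$, so that $K$ becomes a circle. Theorem \ref{thmlyap} predicts that the intrinsic width drops to $\pi/4$. And indeed, the standard coordinates of the circle are
\begin{equation}
(x_1,x_2)=\frac{(2w,\,1-w^2)}{1+w^2}=\Big(-\tanh 2t,\ \frac1{\cosh 2t}\Big)\,.
\end{equation}
They solve $\dot x_1=-2x_2^2$, $\dot x_2=2x_1x_2$\,, with poles at $\pm\mi\pi/4$. No other realization of the circle can do better.

\subsection{Outline}

Section \ref{Upp} proves theorem \ref{thmmain}, by a renormalization of holomorphic disks. Section \ref{Ste} constructs realizations from a Stein suspension of the flow, and proves theorem \ref{thmlyap}. Section \ref{Ext} combines both methods to prove theorem \ref{thmexact}. Theorem \ref{thmhet} is proved in section \ref{Con}. Applications, earlier work, and limitations are discussed in section \ref{Dis}.

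\section{Instability contradicts wide strips}\label{Upp}

We work in the setting of section \ref{Sgr}. The three lemmas of this section do not require stability.

\begin{lem}\label{lemunif}
For $b<a(K)$, the eternal solutions in $K$ are uniformly bounded on $\overline{S_b}$\,. If $a(K)<\infty$, the blow-up assertions of theorem \ref{thmmain} hold.
\end{lem}

\begin{proof}
Abbreviate $a=a(K)$. The extension of an eternal solution $\Gamma$ solves \eqref{sgr} on all of $S_a$\,. Indeed, $(\Gamma,\dot\Gamma-f(\Gamma))$ lies in the closed graph of $A$ for real $t$, and hence for all $t$. Along a ray of angle $\vartheta$ which starts at $r\in\R$, it therefore is the solution with initial condition $\Gamma(r)\in K$.

Suppose all ray solutions from $K$ exist up to and including height $b$. Then they are uniformly bounded, by compactness and continuous dependence. Conjugation covers the lower half strip. This proves the first claim.

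If this supposition held for $b=a<\infty$, all $\Gamma$ would be uniformly bounded on $S_a$\,. For a small fixed $t_0>0$, the formula $\Gamma(t+h)=\Phi^{t_0+h}\Gamma(t-t_0)$ would extend them to disks of a fixed radius around all $t\in S_a$\,. This contradicts the definition of $a$. Hence some ray solution blows up at height $a$.

For the Schr\"odinger case we argue as in \cite{FS}. Shift real time, so that this blow-up of $\Gamma$ occurs at $t=\mi a$. Suppose the Schr\"odinger solution from $\Gamma(0)$ existed for $0\leq s\leq a$. Continuous dependence would bound $\Gamma(r+\mi s)$ for small $|r|$ and $0\leq s<a$, a contradiction.
\end{proof}

Let $\D$ be the open unit disk. We recall the two-constants theorem.

\begin{lem}\label{lemtwo}
Let $g:\D\to Y$ be holomorphic, with $\|g\|\leq Be^m$ on $\D$ and $\|g\|\leq B$ on $(-1,1)$, where $m\geq0$. Then $\|g(z)\|\leq Be^{2m|z|}$.
\end{lem}

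\begin{proof}
On either half disk, the subharmonic function $\log(\|g\|/B)$ is majorized by the harmonic function $\frac{2m}\pi\,|\arg\frac{1+z}{1-z}|\leq\frac{4m}\pi\arctan|z|$.
\end{proof}

Fix $b<a(K)$ and put $\kappa:=\pi/(2b)$. Following Poincar\'e \cite{Poincare}, we expand solutions in powers of
\begin{equation}\label{tau}
\tau:=\tanh(\kappa t/2)\,,
\end{equation}
which maps $S_b$ conformally onto $\D$. For $T>0$, abbreviate
\begin{equation}\label{dl}
d:=e^{-\kappa T},\qquad \ell:=1+\kappa T\,.
\end{equation}
Real times $|t|\leq T$ satisfy $|\tau|\leq(1-d)/(1+d)\leq e^{-2d}$. For such times,
\begin{equation}\label{series}
\|c_k\|\leq Be^{kd}\ \text{ for all }k\quad\Rightarrow\quad
\sum_{k\geq0}\|c_k\|\,|\tau|^k\leq\frac{B}{1-e^{-d}}\leq\frac{2B}{d}\leq Be^\ell\,.
\end{equation}

By a \emph{disk} we mean a holomorphic map $\phi:\D\to Y$ with $\phi(0)\in K$ and $\|\phi-\phi(0)\|\leq1$. Its \emph{real trace} is the curve $\phi((-1,1))$.

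\begin{lem}\label{lemdisk}
There is a constant $c>0$ with the following property. For every $T\geq1$, and $q:=cd/\ell$, there exists $\eta>0$ such that
\begin{equation}
z\mapsto\Phi^T\phi(qz)
\end{equation}
is a disk, whenever $\phi$ is a disk with real trace in the $\eta$-neighborhood of $K$.
\end{lem}

\begin{proof}
\textbf{Step 1:} real trace in $K$.

By the local theory, there are $0<t_0\leq 1$ and $B,L\geq1$, independent of $\phi$, such that
\begin{equation}\label{expand}
\Phi^{t_0+t}\phi(z)=\sum_{k\geq0}c_k(z)\,\tau^k
\end{equation}
is holomorphic and bounded by $B$, for $z\in\D$ and $|\tau|\leq e^{-L}$. Thus $\|c_k\|\leq Be^{Lk}$ on $\D$. For real $z$, the left side is an eternal solution in $K$. By lemma \ref{lemunif} we may assume that it is bounded by $B$ for all $|\tau|<1$. Thus $\|c_k\|\leq B$ on $(-1,1)$.

Lemma \ref{lemtwo} gives $\|c_k(z)\|\leq Be^{kd}$ for $|z|\leq d/(2L)$. For these $z$, the series \eqref{expand} is analytic along $0\leq t\leq T$, and obeys \eqref{series}. By analyticity, it agrees with the real-time solution as long as the latter exists. Hence that solution cannot blow up.

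Consequently $g(z):=\Phi^T\phi(zd/(2L))$ is holomorphic on $\D$ and bounded by $Be^\ell$. It is bounded by $B$ for real $z$. Lemma \ref{lemtwo} gives $\|g(z)\|\leq e^2B$ for $|z|<1/\ell$. By the Schwarz lemma, $\|g(z)-g(0)\|\leq2e^2B\ell|z|$ there. With $c:=1/(8e^2BL)$ we obtain
\begin{equation}\label{half}
\|\Phi^T\phi(z)-\Phi^T\phi(0)\|\leq\tfrac12\qquad\text{for }|z|\leq q\,.
\end{equation}

\textbf{Step 2:} real trace near $K$.

Fix $T$. Suppose the claim fails for disks $\phi_j$ whose real traces lie within $1/j$ of $K$. Since $K$ is compact, a subsequence converges at all rational points of $(-1,1)$. By Vitali's theorem in Banach spaces \cite[theorem 3.14.1]{HP}, it converges locally uniformly on $\D$. The limit $\phi$ is a disk with real trace in $K$. By step 1, $\Phi^T$ is defined and continuous near the compact set $\phi(\{|z|\leq q\})$. Hence $\phi_j$ satisfies \eqref{half} for large $j$, with $1$ instead of $\frac12$. This is a contradiction.
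\end{proof}

\textbf{Proof of theorem \ref{thmmain}.}\\
Fix $T$, and $q,\eta$ as in lemma \ref{lemdisk}. By stability there is $0<\eta'\leq1$ such that real solutions which start within $\eta'$ of $K$ stay within $\eta$. For $x\in K$ and real $v\in Y$ with $\|v\|\leq1$, consider
\begin{equation}\label{iterate}
\phi_j(z):=\Phi^{jT}(x+\eta'q^jz\,v)\,,\qquad j=0,1,2,\ldots
\end{equation}
All real traces lie within $\eta$ of $K$. By lemma \ref{lemdisk} and induction, all $\phi_j$ are disks. Cauchy's estimate yields $\eta'q^j\|D\Phi^{jT}(x)v\|\leq1$. Therefore
\begin{equation}
\lambda_+\leq-\tfrac1T\log q=\kappa+\tfrac1T\log\big((1+\kappa T)/c\big)\,.
\end{equation}
Let $T\to\infty$, and then $b\nearrow a(K)$. This proves \eqref{main}. Lemma \ref{lemunif} provides blow-up. \hfill$\bowtie$

\section{Removing singularities: a Stein suspension}\label{Ste}

We turn to the finite-dimensional setting $K\subset M\subset U\subset\C^n$ of sections \ref{Conv} and \ref{Arb}.

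\subsection{Tools from complex analysis}

We quote four facts. For (S2) and (S3) see \cite{Hormander,Forstneric}.
\begin{itemize}
\item[(S1)] A complex manifold with a continuous strictly psh exhaustion function is Stein \cite{Grauert,Narasimhan}. We will use exhaustions $\sigma-1/\psi$. Here $\sigma$ is bounded, continuous and strictly psh, and $\psi<0$ is continuous and psh, with $\{\psi\leq-\delta\}$ compact for all $\delta>0$.
\item[(S2)] A Stein manifold embeds properly into some $\C^m$. Holomorphic functions on a closed submanifold of $\C^m$ extend to entire functions.
\item[(S3)] Let $u$ be continuous and psh on a Stein manifold, with $\{u\leq0\}$ compact. Then functions holomorphic near that set are uniform limits, on it, of global holomorphic functions.
\item[(S4)] Let the circle $\mathbb S^1$ act on a Stein manifold $Z_0$ by holomorphic transformations. Then $Z_0$ embeds equivariantly, as an open subset, into a Stein manifold $Z^\C=\C^*\cdot Z_0$ with a holomorphic $\C^*$-action. Equivariant holomorphic maps from $Z_0$ into holomorphic $\C^*$-manifolds extend to $\C^*$-equivariant holomorphic maps on $Z^\C$. This is Heinzner's complexification theorem \cite{Heinzner}.
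\end{itemize}

\begin{lem}\label{lemreal}
Suppose a neighborhood of $K$ in $U$ is an open subset of a Stein manifold $\X$, to which $f$ extends holomorphically. Suppose all solutions in $K$ extend to holomorphic maps $S_a\to\X$. Then there is a realization of width at least $a$. Its first components can be taken to be the real parts of any finitely many holomorphic functions on $\X$.
\end{lem}

\begin{proof}
Let $g:\X\to\C^m$ be a proper embedding whose components include the given functions. By (S2), $Dg\,f=F_0\circ g$ for some entire $F_0$\,. On $\C^{2m}\ni(u,v)$ put $w=u+\mi v$, $w^*=u-\mi v$, and consider
\begin{equation}
\dot w=F_0(w)\,,\qquad \dot w^*=\overline{F_0(\overline{w^*})}\,.
\end{equation}
This vector field is entire in $(u,v)$, and real for real $(u,v)$. With $\iota:=(\Re g,\Im g)$ on $M$, it defines a realization. For a solution $\Gamma$ in $K$, both $w(t)=g(\Gamma(t))$ and $w^*(t)=\overline{w(\bar t)}$ are holomorphic on $S_a$\,.
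\end{proof}

\subsection{Gauges}

Let $\kappa>0$ and $0<\eta<1$. A \emph{$(\kappa,\eta)$-gauge} is a continuous psh function $\rho>0$, on an open neighborhood $U'$ of $K$ in $U$, such that for some $T>0$
\begin{itemize}
\item[(G1)] $\rho=\eta$ on $K$;
\item[(G2)] $P:=\{\rho\leq1\}$ is compact, and $\Phi^r(P)\subset U'$ for $|r|\leq T$;
\item[(G3)] $\rho\circ\Phi^{\pm T}\leq\cosh(\kappa T)\,\rho$ on $P$.
\end{itemize}
These conditions involve real time only. They nevertheless suffice to continue the flow in imaginary time.

\begin{lem}\label{lemgauge}
Suppose a $(\kappa,\eta)$-gauge exists, with $0<\kappa a<\pi/2$ and $\eta<\cos(\kappa a)$. Then there are realizations of width at least $a$, with the approximation property of theorem \ref{thmexact}.
\end{lem}

\begin{proof}
\textbf{Step 1:} suspension.

On $Z:=U\times(\R/\mathbb Z)\times\R\ni(x,\theta,s)$, introduce local complex coordinates near $\theta=\theta_0$ by
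\begin{equation}\label{chart}
z:=\Phi^{\theta_0-\theta}x\,,\qquad t:=\theta+\mi s\,.
\end{equation}
The transition maps consist of a fixed flow map in $z$ and an integer shift in $t$. Thus $Z$ is a complex manifold. The rotations of $\theta$ are holomorphic. The function $\zeta:=\exp(2\pi\mi t)$ is holomorphic and equivariant. The holomorphic vector field $\partial_t$ is globally defined and commutes with rotations. Its complex orbit through $(x,0,0)$ is
\begin{equation}\label{orbit}
r+\mi s\ \mapsto\ (\Phi^rx,\,r,\,s)\,.
\end{equation}
For $x\in K$ this orbit is entire. We have to cut out a Stein part of $Z$ which retains the strip $S_a$\,.

\textbf{Step 2:} a Stein domain.

On the compact set where $x\in P$ and $\kappa|s|\leq\pi/2$, define the continuous function
\begin{equation}\label{psi}
\psi(x,\theta,s):=\max_{|r|\leq T}\ \big[\rho(\Phi^rx)-\cosh(\kappa r)\cos(\kappa s)\big]\,.
\end{equation}
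Let $Z_0:=\{\psi<0\}$. The term $r=0$ shows $0<\rho(x)<\cos(\kappa s)\leq1$ on $Z_0$\,. Hence $Z_0$ is open and relatively compact in $Z$, and all sets $\{\psi\leq-\delta\}$ are compact. Moreover $Z_0$ is rotation invariant. By (G1), it contains all points with $x\in K$ and $|s|\leq a$.

We claim that $\psi$ is psh on $Z_0$\,. By (G3), the terms $r=\pm T$ in \eqref{psi} are at most
\begin{equation}
\cosh(\kappa T)\,\big[\rho(x)-\cos(\kappa s)\big]\ <\ \rho(x)-\cos(\kappa s)\,.
\end{equation}
Near any given point of $Z_0$\,, the maximum is therefore attained in $|r|\leq T-2\delta$, for some $\delta>0$. By rotation we may assume that point has $\theta=\theta_0=0$. For $|\theta|<\delta$, substitute $r'=r+\theta$ and use \eqref{chart}:
\begin{equation}
\psi=\max_{|r'|\leq T-\delta}\ \big[\rho(\Phi^{r'}z)-\Re\cosh(\kappa(t-r'))\big]\,.
\end{equation}
This is a continuous maximum over a fixed family of psh functions of $(z,t)$, which proves the claim.

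For fixed $t$, the map $z\mapsto x\in\C^n$ is a holomorphic immersion. Hence the Levi form of $|x|^2$ is positive definite on $\ker dt$. The Levi form of $s^2$ is $\frac12|dt|^2$. For large $C$, the function $\sigma:=|x|^2+Cs^2$ is therefore strictly psh on the closure of $Z_0$\,. By (S1), $Z_0$ is Stein.

\textbf{Step 3:} removing the circle.

By (S4), $\zeta$ extends to an equivariant map $Z^\C\to\C^*$. Its fiber $\X:=\{\zeta=1\}$ is a closed submanifold, and hence is Stein. The action identifies $Z^\C$ with $\X\times\C^*$. The resulting projection $\Pi:Z_0\to\X$ is a surjective submersion.

Again by (S4), the rotation invariant holomorphic functions on $Z_0$ are exactly the functions $g\circ\Pi$, with $g$ holomorphic on $\X$. This class is preserved by $\partial_t$\,. Since such $g$ provide local coordinates on $\X$, the vector field $\partial_t$ projects to a holomorphic vector field on $\X$.

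The slice $Z_0\cap\{\theta=s=0\}$ is an open subset of $\X$, and also a neighborhood of $K$ in $U$. By \eqref{orbit}, the projected vector field equals $f$ there. For $x\in K$, the projection of \eqref{orbit} extends $\Phi^rx$ to $S_a$\,. Lemma \ref{lemreal} now provides a realization.

\textbf{Step 4:} approximation.

The map $(x,\theta,s)\mapsto\Phi^{\mi s}x=\Phi^{t-\theta_0}z\in\C^n$ is rotation invariant. For small $\delta$, it is holomorphic near the compact set $\{|s|\leq\delta,\ \psi\leq-\delta\}$. Approximate it by (S3), and average over rotations. We obtain holomorphic maps $g:\X\to\C^n$ which converge to $x$ on a fixed neighborhood of $K$. So do the holomorphic extensions $\frac12(g(x)+\overline{g(\bar x)})$ of their real parts on $M$. Include $g$ in lemma \ref{lemreal}.
\end{proof}

\subsection{Gauges from Lyapunov exponents}

\textbf{Proof of theorem \ref{thmlyap}.}\\
For the lower bound, it suffices to construct a $(\kappa,\eta)$-gauge for all $\kappa>\Lambda$ and $0<\eta<1$. Essentially the gauge will be a multiple of $|\Im x|$. We only need a slowly varying cutoff in the real directions.

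Choose $T$ such that $C:=\cosh(\kappa T)\geq2$ and $\|D\Phi^{\pm T}\|<C$ on $K$, in the Euclidean norm of $\R^n$. The same bound holds on a relatively compact open neighborhood $V$ of $K$ in $M$. Fix $R>2T/\eta$. Let $\beta:M\to[0,1]$ be smooth and equal to $1$ on $K$. Choose its compact support so close to $K$ that it remains in $V$ under $\Phi^r$, for $|r|\leq R$. Put
\begin{equation}
\chi:=2-\frac1R\int_{-R}^R\beta\circ\Phi^r\,dr\,,
\end{equation}
with integrand zero where the flow is undefined. Then $\chi\geq0$ is smooth, vanishes on $K$, and equals $2$ outside a compact subset of $V$. Moreover $|\chi\circ\Phi^{\pm T}-\chi|\leq T/R<\eta/2$ on $V$.

Extend $\chi\geq0$ smoothly to $\R^n$, with value $2$ outside a small neighborhood of that compact subset. For large $C_1$\,, the function
\begin{equation}\label{rho1}
\rho_1(x):=\eta+\chi(\Re x)+C_1|\Im x|^2
\end{equation}
is psh on $\C^n$. On $U$, define $\rho:=\max\{\rho_1,\,|\Im x|/\eps\}$. Then (G1) holds. For small $\eps$, the set $P=\{\rho\leq1\}$ is compact. As $\eps\searrow0$ it shrinks to a compact subset of $V$. This gives (G2).

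By continuity, $\rho_1\circ\Phi^{\pm T}\leq\rho_1+\eta\leq C\rho_1$ on $P$, for small $\eps$. Near each point of $V$, the maps $\Phi^{\pm T}$ have Lipschitz constant below $C$ on $U$. For small $\eps$ and $x\in P$, this implies
\begin{equation}
2\,|\Im\Phi^{\pm T}x|=|\Phi^{\pm T}x-\Phi^{\pm T}\bar x|\leq C|x-\bar x|=2C\,|\Im x|\,.
\end{equation}
Hence (G3) holds, and lemma \ref{lemgauge} gives $a^*(K)\geq\pi/(2\Lambda)$.

Conversely, let $K$ be stable in $M$, and let $(\iota,F)$ be any realization. Lemma \ref{lemdisk} applies to $F$ and $\iota K$. Repeat the iteration \eqref{iterate} with initial disks $z\mapsto\iota(x+\eta'zv)$, formed in finitely many analytic charts of $M$ which cover $K$. Their real traces lie in $\iota(M)$, so that stability in $M$ suffices. We obtain $a(\iota K)\leq\pi/(2\lambda_+)$, if $\lambda_+>0$. Time reversal gives the same bound with $\lambda_-$\,, if $K$ is stable in backward time. This proves the cases of equality. \hfill$\bowtie$

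\section{Arbitrary invariant sets: the extremal function}\label{Ext}

We prove theorem \ref{thmexact}. As in \eqref{rho1}, any real compact set is the exact zero set of a psh function $\chi_0(\Re x)+C_1|\Im x|^2\geq0$ on the ambient complex space. Just choose $\chi_0\geq0$ smooth, with that zero set, and constant outside a ball.

A small multiple of this function for $K$ defines $\omega_0\in\mathcal P$. For small $q$, the sets $\{\omega_0\leq q\}\subset\Omega$ are compact neighborhoods which shrink to $K$. The class $\mathcal P$ is closed under maxima. By Lindel\"of's theorem, we can choose $\omega_0\leq\omega_1\leq\ldots$ in $\mathcal P$ with pointwise limit $\omega$. For small $q$, the set
\begin{equation}
K_q:=\{\omega\leq q\}=\bigcap_j\,\{\omega_j\leq q\}
\end{equation}
is compact. It need not be a neighborhood of $K$. The following comparison replaces lemma \ref{lemtwo}.

\begin{lem}\label{lemcomp}
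Let $q>0$ be small, and let $u$ be continuous and psh near $K_q$\,. Assume $u\leq0$ on $K$ and $u\leq m$ on $K_q$\,, where $m\geq0$. Then $u\leq m\,\omega/q$ on $K_q$\,.
\end{lem}

\begin{proof}
Let $m'>m$. For large $j$, we have $u<m'$ near the compact set $\{\omega_j\leq q\}$. Define $\tilde u:=\max\{\omega_j,\,qu/m'\}$ on that set, and $\tilde u:=\omega_j$ elsewhere. Near points where $\omega_j=q$, we have $\tilde u=\omega_j$\,. Hence $\tilde u\in\mathcal P$, and $qu/m'\leq\omega$ on $K_q$\,. Let $m'\searrow m$.
\end{proof}

\textbf{Proof of theorem \ref{thmexact}.}

\textbf{Step 1:} $a^*(K)\leq\pi/(2\gamma)$.

Let $(\iota,F)$ be a realization, with flow $\Psi^t$. Fix $b<a(\iota K)$ and use the notation \eqref{tau}, \eqref{dl}. We must show $\gamma\leq\kappa$. For small $q_0$\,, the conjugacy $\iota$ extends to a holomorphic embedding near $Q:=\{\omega_0\leq q_0\}$. Expand $\Psi^t\iota(x)=\sum c_k(x)\tau^k$. As in lemma \ref{lemdisk}, we have $|c_k|\leq Be^{Lk}$ on $Q$, and $|c_k|\leq B$ on $K$. Fix $T$. We apply lemma \ref{lemcomp} four times.

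First take $u=\log^+(|c_k|/B)$. This gives $|c_k|\leq Be^{kd}$ on $K_{q_1}$\,, for $q_1:=q_0d/L$. By \eqref{series}, the maps $\Psi^r\iota$ with $|r|\leq T$ exist on $K_{q_1}$\,, and hence near it. They are bounded by $Be^\ell$ on $K_{q_1}$\,.

Next take $u=\log^+(|\Psi^r\iota|/B)$. This gives $|\Psi^r\iota|\leq eB$ on $K_{q_2}$\,, for $q_2:=q_1/\ell$.

Let $v\geq0$ be continuous and psh on $\C^N$, with zero set $\iota K$, and with $v\leq1$ on the ball of radius $eB$. Choose $0<c<1$ such that $v>c$ on $\iota(\partial Q)$. Take $u=v\circ\Psi^r\iota$. This gives $u\leq c$ on $K_{q_3}$\,, for $q_3:=cq_2$\,. Therefore orbits $\Phi^rx$ which start in $K_{q_3}$ cannot reach $\partial Q$, for $|r|\leq T$.

Finally take $u=\omega_j\circ\Phi^{\pm T}$, which is now defined near $K_{q_3}$\,. For $j\to\infty$ we obtain
\begin{equation}
\omega\circ\Phi^{\pm T}\leq\omega/q_3
\end{equation}
on $K_{q_3}$\,. At all other points near $K$ this inequality is trivial, because $\omega\leq1$. Hence $G(T)\leq L(1+\kappa T)e^{\kappa T}/(cq_0)$. The constants do not depend on $T$, and $\gamma\leq\kappa$ follows.

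\textbf{Step 2:} $a^*(K)\geq\pi/(2\gamma)$.

Let $\kappa>\gamma$ and $0<\eta<1$. By lemma \ref{lemgauge}, it suffices to construct a $(\kappa,\eta)$-gauge. This will also prove the approximation claim.

By \eqref{gamma}, we can choose $T>0$ with $G(T)<C:=\cosh(\kappa T)$. For small $\eps$, the compact set $Q:=\{\omega_0\leq\eps\}$ stays in $\Omega$ for $|r|\leq T$, and
\begin{equation}
\omega\circ\Phi^{\pm T}\leq C\omega\quad\text{on }Q\,.
\end{equation}
Since $\omega$ may be discontinuous, we replace it by an average. Fix an integer $m$. For each $j$, compactness of $Q$ and monotone convergence provide $j'>j$ such that
\begin{equation}
\omega_j\circ\Phi^{\pm T}<C\omega_{j'}+1/m\quad\text{on }Q\,.
\end{equation}
Start from any $j_1$ and put $j_{i+1}:=j_i'$\,. The mean $\bar\omega:=\frac1m(\omega_{j_1}+\ldots+\omega_{j_m})$ then satisfies
\begin{equation}
\bar\omega\circ\Phi^{\pm T}\leq C\bar\omega+2/m\quad\text{on }Q\,.
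\end{equation}
Here the last summand has been estimated by $1$. Define $\rho:=\eta+\bar\omega/\eps$ on $\Omega$. Since $\bar\omega\geq\omega_0$\,, we have $\{\rho\leq1\}\subset Q$. Thus (G1) and (G2) hold. So does (G3), once $2/(m\eps)\leq(C-1)\eta$. \hfill$\bowtie$

\section{Connecting orbits: half a period}\label{Con}

\textbf{Proof of theorem \ref{thmhet}.}

\textbf{Step 1:} the upper bound.

This is the periodicity argument of \cite{FS}. Suppose some realization has width above $p/2$, where $p=p_-$ or $p=p_+$ is finite. The solution $w=\iota\circ\Gamma$ satisfies $w(r+\mi p/2)=w(r-\mi p/2)$ on a half line, and hence for all real $r$. By lemma \ref{lemunif}, its periodic extension is a bounded entire function. This contradicts Liouville's theorem.

For the lower bound, fix $a<b<\frac12\min\{p_-,p_+\}$. We construct a Stein manifold as in lemma \ref{lemreal}. Near the equilibria we keep the given flow. In between, we insert a flow box of width almost $b$.

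\textbf{Step 2:} the two ends.

For large $R$, the orbit $\Gamma$ is holomorphic near the half strips $H_\pm:=\{\pm r\geq R,\ |s|\leq b\}$. It maps them into the complex local stable and unstable manifolds of $W_\pm$\,, respectively. Therefore the two images are disjoint, even in the homoclinic case.

We claim that $\Gamma$ is injective on $\R\cup H_-\cup H_+$\,. Suppose $\Gamma(t_1)=\Gamma(t_2)$, say with $t_1,t_2\in\R\cup H_-$\,. Flowing backward shows that $t_2-t_1$ is a period of $\Gamma$ near $r=-\infty$. Since $\Gamma$ is real, so is the conjugate, and hence so is $2\,\Re(t_2-t_1)$. But a connecting orbit has no nonzero real period. Thus $t_2-t_1$ is imaginary, of modulus at most $2b<p_-$\,, and must vanish.

Consequently, $D_\pm:=\Gamma(H_\pm)\cup\{W_\pm\}$ are embedded analytic disks. By exponential convergence, their boundaries $J_\pm$ are rectifiable Jordan curves. Use holomorphic charts at $W_\pm$ in which the local stable and unstable manifolds are complementary coordinate subspaces.

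We invoke a theorem of Alexander \cite{Alexander}; see also \cite[chapter 4]{Stout}. It states that the polynomial hull of a rectifiable Jordan curve $J$, minus $J$ itself, is either empty or an irreducible analytic curve in the complement of $J$. By the maximum principle, the hull of $J_\pm$ contains the analytic curve $D_\pm\setminus J_\pm$\,. By irreducibility, the hull equals $D_\pm$\,.

In the homoclinic case, the union $D:=D_-\cup D_+$ is polynomially convex as well. Indeed its hull lies in the union of the two coordinate subspaces, and projects into $D_-$ and $D_+$\,. In either case, there is a continuous psh function $u\geq0$ near $D$, with zero set $D$.

\textbf{Step 3:} gluing.

Let $y$ be a coordinate on a complex cross section, centered at $\Gamma(0)$. Put $I:=(\R\cup H_-\cup H_+)\cap\{|r|\leq R+4\}$. By injectivity, $(t,y)\mapsto\Phi^{\mi s}\Phi^r(y)$ defines holomorphic coordinates near $\Gamma(I)$, in which $f=\partial_t$\,. Define the harmonic function
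\begin{equation}
h(t):=\Re\big((R+2)^2-t^2\big)\,.
\end{equation}
We may assume $R$ so large that $h\geq1$ for $|r|\leq R+\frac32$, and $h\leq-1$ for $|r|\geq R+\frac52$, $|s|\leq b+1$. Consider the psh function
\begin{equation}
\psi_1(t,y):=\max\big\{(|s|-b)/\eps+h\,,\ \ |y|\,e^{Ch}-1\,,\ \ -\tfrac12\big\}\,,
\end{equation}
where $C\geq0$. We choose three constants, in order.

First choose $0<\eps<1$ such that $\psi_1=-\frac12$ whenever $y=0$ and $|s|\leq a$.

Next choose $\delta>0$ such that $\mathcal N:=\{u\leq\delta\}$ is a thin compact neighborhood of $D$. Since $D$ does not return to the coordinate region $|r|\leq R+3$, the function $\hat r:=\min\{|r|,R+3\}$ extends continuously to $\mathcal N$, by the value $R+3$. We can also achieve $|s|\leq b+\eps/2$ and $|y|\leq\frac12$ on $\mathcal N\cap\{\hat r<R+3\}$. Then $\psi_1=-\frac12$ on $\mathcal N$ for $R+\frac52\leq\hat r<R+3$, regardless of $C$. We extend $\psi_1$ by this constant to the rest of $\mathcal N$.

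Finally, note that $\psi_1\leq0$ and $|r|\leq R+\frac32$ imply $|s|<b$ and $|y|\leq e^{-C}$. Choose $C$ so large that all such points with $|r|\geq R$ lie in the coordinate region, and satisfy $u<\delta/2$.

Now define
\begin{align}
\X_1&:=\{(t,y)\in\C^{\dim M}\ |\ |r|<R+\tfrac32\,,\ \psi_1<0\}\,,\\
\X_2&:=\{x\in\mathcal N\ |\ u<\delta\,,\ \hat r>R+1\,,\ \psi_1<0\}\,.
\end{align}
By our choice of $C$, their parts with $R+1<|r|<R+\frac32$ coincide. Glue them along these parts. The resulting complex manifold $\X$ is Hausdorff, because $\hat r$ is continuous on it. The vector fields $\partial_t$ and $f$ match.

The manifold $\X$ contains the orbit $\Gamma$ over the whole strip $S_a$\,. It also contains a copy of a neighborhood of $K$. Indeed, the flow box coordinates in the middle and the identity at the ends combine to a local biholomorphism near $K$, which is injective on $K$.

\textbf{Step 4:} $\X$ is Stein.

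Put $\psi:=\psi_1$ on $\X_1$ and $\psi:=\max\{\psi_1,\,u/\delta-1\}$ on $\X_2$\,. The definitions agree on the overlap, where $u<\delta/2$. The function $\psi$ is negative, continuous and psh, and its closed sublevel sets at negative levels are compact.

Let $\sigma_1:=C_1h+|t|^2+|y|^2$. Put $\sigma:=\sigma_1$ on $\X_1$\,. On $\X_2$\,, put $\sigma:=\max\{\sigma_1,|x|^2\}$ where $\hat r<R+3$, and $\sigma:=|x|^2$ elsewhere. For large $C_1$\,, the maximum equals $\sigma_1$ where $h\geq1$, and equals $|x|^2$ where $h\leq-1$. Hence $\sigma$ is well defined, bounded, continuous and strictly psh.

By (S1), $\X$ is Stein. Lemma \ref{lemreal} gives $a^*(K)\geq a$. \hfill$\bowtie$

\section{Discussion}\label{Dis}

\subsection{Overview}

Section \ref{App} applies theorem \ref{thmmain} to standard dissipative equations. Section \ref{Typ} passes from some orbit to almost all orbits, and to power spectra. Section \ref{Lit} reviews earlier work, and section \ref{Lim} records what we have not proved.

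\subsection{Dissipative equations}\label{App}

Theorem \ref{thmmain} applies to the global attractors of reaction-diffusion systems with entire nonlinearities, in any space dimension. It also applies to the two-dimensional Navier--Stokes equations with steady forcing, on a torus or a smooth bounded domain, with $\frac12<\alpha<1$. See \cite{Henry,Temam} for these settings.

In the Navier--Stokes case, a steady flow with an eigenvalue $\mu$, $\Re\mu>0$, forces a real solution on the global attractor to blow up within imaginary time $\pi/(2\,\Re\mu)$. This complements the lower bounds on the strip which originate with Foias and Temam \cite{FoiasTemam}.

For the Kuramoto--Sivashinsky equation $w_t=-w_{xxxx}-w_{xx}-ww_x$\,, with mean zero and spatial period in $2\pi\sqrt2\,\mathbb N$, the zero solution has the eigenvalue $\frac14$. The width of the global attractor is therefore at most $2\pi$, however large the period.

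For the global attractor of the classical Lorenz system, the eigenvalue $\frac12(\sqrt{1201}-11)$ at the origin gives width below $0.133$. The lower estimate $0.037$ is due to \cite{FJKT}. See \cite{VS} for the local form of singularities.

\subsection{Typical orbits and power spectra}\label{Typ}

\begin{cor}
Let $M\subset\R^N$ be a connected closed analytic manifold, invariant under a real entire vector field, with $\Lambda>0$ on $M$.
\begin{itemize}
\item[(i)] The solution through Lebesgue almost every point of $M$ is not complex entire.
\item[(ii)] Suppose the flow preserves a measure $dm$ with positive continuous density. Define the power spectrum $\nu$ by $\int_Mx\cdot\Phi^rx\,dm=\int e^{\mi\xi r}d\nu(\xi)$. Then $\int e^{2b|\xi|}d\nu$ is finite for $b<a(M)$ and infinite for $b>a(M)$.
\end{itemize}
\end{cor}

By theorem \ref{thmlyap}, the exponential decay rate of the power spectrum is thus at most $\pi/\Lambda$. Suitable realizations come arbitrarily close to this rate.

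\begin{proof}
(i) The functions $u_k(x):=\frac1k\log\big|\frac1{k!}\,\partial_t^k\Phi^tx|_{t=0}\big|$ are psh and uniformly bounded above, on a connected complexification of $M$. Since $a(M)<\infty$, they do not tend to $-\infty$ locally uniformly. Hence a subsequence converges in $L^1_{\rm loc}$ to a psh function. It follows that $\limsup u_k>-\infty$ outside a pluripolar set \cite{BT}. Pluripolar sets meet $M$ in measure zero.

(ii) Finiteness follows from lemma \ref{lemunif} and the spectral theorem. Conversely, suppose the integral is finite. Then $t\mapsto\Phi^t\in L^2(dm)$ extends holomorphically and boundedly to $S_b$\,. The coefficients of $\Phi^tx=\sum c_k(x)\tau^k$ are therefore bounded in $L^2$. They are also bounded by $Be^{Lk}$ on a complexification of $M$.

Suppose $B_k:=\max_M|c_k|\geq B$. Lemma \ref{lemtwo}, along coordinate lines, and Cauchy's estimate give $|\nabla c_k|\leq CkB_k$ on $M$. Thus $|c_k|\geq B_k/2$ on a ball with radius of order $1/k$. The $L^2$ bound implies $B_k=O(k^{\dim M/2})$. The series converges for $|\tau|<1$, which means $a(M)\geq b$.
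\end{proof}

\subsection{Earlier work}\label{Lit}

The link between heteroclinicity and complex-time blow-up is due to Stuke \cite{Stuke}, Fiedler \cite{Fiedler}, and their joint paper \cite{FS}. The half period in theorem \ref{thmhet} appears in \cite{FS} as an upper bound, on the fastest unstable manifold. Our contribution there is that no other obstruction to finite strips exists.

The constant $\pi/2$ has several predecessors in complex geometry. It bounds the Akhiezer--Gindikin domains of symmetric spaces \cite{AG}. Lempert and Sz\H oke \cite{LS} showed that a Grauert tube of radius $a$ requires sectional curvature at least $-\pi^2/(4a^2)$. Closest to theorem \ref{thmlyap} are the complex suspensions of toral automorphisms introduced by C\oe ur\'e and L\oe b \cite{CL}. By Oeljeklaus and Zaffran \cite{OZ,Zaffran}, their Stein property over an annulus is decided by comparing its modulus, times the logarithm of the spectral radius, with $2\pi^2$. For these linear models, that is our threshold. Lemma \ref{lemgauge} carries the suspension idea over to arbitrary analytic flows.

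The coefficient estimate in step 1 of lemma \ref{lemdisk} is the mechanism of the Bernstein--Siciak theorem on separately analytic functions \cite{Siciak}. Iterating it on disks near $K$ dispenses with unstable manifolds and normal forms.

In physics, Frisch and Morf \cite{FrischMorf} traced exponential spectra to complex-time singularities, and Sigeti \cite{Sigeti} compared their decay rates with Lyapunov exponents. Analyticity in a strip also underlies the quantum bound on chaos of Maldacena, Shenker and Stanford \cite{MSS}. Parker, Cao, Avdoshkin, Scaffidi and Altman \cite{Parker} bound Lyapunov exponents by the decay of spectral functions, for quantum and classical spin systems. These works anticipate the inequality \eqref{main} in conservative settings. We are not aware of an earlier version for general attractors, or of a general converse.

\subsection{What is not claimed}\label{Lim}

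Theorem \ref{thmmain} locates a singularity of some solution on the attractor. It does not do so for every solution, and theorem \ref{thmhet} shows that single orbits obey a different law. Our converse results are finite-dimensional. The realizations raise the dimension, and need not be polynomial.

Finally, $a^*(K)$ is a supremum, and need not be attained. The circle flow $\dot\theta=1-\cos\theta$ has $\Lambda=0$, and hence $a^*=\infty$. But its nonstationary orbit is $\cot(\theta/2)=-t$. In any realization this orbit is holomorphic at $t=\infty$, and so it cannot be entire. Fiedler's prize question \cite{Fiedler,FS} asks for an entire homoclinic orbit, and thus concerns attainment. We do not answer it here. Theorem \ref{thmhet} does settle its finite version: a homoclinic loop admits strips of every finite width if, and only if, neither end has an imaginary period.

\end{document}
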